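\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bd}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Man}{\mathsf{Man}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Com}{\mathrm{Com}}
\DeclareMathOperator{\Rect}{Rect}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\supp}{supp}

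\title[Geometric cochains as $E_\infty$-algebras]{Geometric cochains as $E_\infty$-algebras:\\ From fiber products to homotopy types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the geometric cochains of a smooth manifold, with their partially defined fiber product, model its singular cochains as an $E_\infty$-algebra.
The equivalence holds for every manifold and over every principal ideal domain, is natural and essentially unique, and is realized by counting intersections.
We then ask whether the fiber product extends to all cochains.
Over a field it extends to an everywhere defined $E_\infty$-structure.
Over the integers, in dimensions three and higher, it has no bilinear extension at all.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A geometric cochain on a smooth manifold $M$ is represented by a proper co-oriented map from a manifold with corners, and two transverse cochains are multiplied by taking their fiber product.
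Building on work of Lipyanskiy \cite{Li}, Friedman, Medina-Mardones, and Sinha \cite{FMS} develop this theory and prove that the resulting ring $H^*_\Gamma(M)$ is naturally isomorphic to the singular cohomology ring.
They also study the intersection map to the cochains of a cubulation, and show that it is a cohomology isomorphism when the cohomology is finitely generated.
Yu \cite{Yu} has recently removed that hypothesis.
At the cochain level, \cite{Flows} relates the fiber product of a pair of cochains to the cubical cup product by means of a flow, and \cite{TSC} gives a cochain map from transverse geometric cochains to singular cochains.

The cohomology ring retains only part of the multiplicative information in the singular cochains.
All of it is carried by their $E_\infty$-structure, which by a theorem of Mandell \cite{Ma06} determines the homotopy type of a nilpotent space of finite type.
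A partially defined $E_\infty$-structure on geometric cochains is the long-term goal set in the introduction of \cite{FMS}.
There is a precedent in McClure's partial commutative algebra of PL chains \cite{Mc}, which Wilson \cite{Wi}, following Kriz and May \cite{KM}, converts to an $E_\infty$-algebra.
According to \cite{Bar}, Friedman has constructed a partial algebra structure on geometric cochains, together with a bar construction.
That paper asks whether this bar construction agrees with the singular one, and reports that Pizzi's forthcoming dissertation constructs a natural quasi-isomorphism between the two.
We have not seen the work of Friedman or of Pizzi.
We claim no priority for the existence of a partial algebra structure, and Pizzi's work may overlap with our comparison theorem.

Our first main result lifts the ring isomorphism of \cite{FMS} to the full $E_\infty$-structure.
Theorem~\ref{T: main} says that the $E_\infty$-algebra determined by the fiber product is equivalent to the singular cochain algebra.
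There is no compactness, orientability, or finiteness hypothesis, the equivalence is coherently natural in all smooth maps, and the space of such equivalences is contractible.
Theorem~\ref{T: intersection} says that the intersection map underlies an equivalence of $E_\infty$-algebras, which contains Yu's theorem.
It follows that transverse intersection determines the homotopy type of a nilpotent manifold of finite type.

One would like more than an equivalence, namely operations defined on all geometric cochains that reduce to the fiber product on the nose wherever it is defined.
Commutativity is no obstruction, since the extension need only commute up to homotopy.
Our second main result is that the answer depends on the coefficients.
Over a field there is always such an $E_\infty$-structure (Theorem~\ref{T: fields}).
Over $\Z$, on any manifold of dimension at least three, there is not even a bilinear operation extending the fiber product (Theorem~\ref{T: no extension}).
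So in general the integral theory has to remain partially defined.
We do not decide the integral extension problem in dimensions one and two.
Along the way we show that the geometric chain groups are free abelian, a question left open in \cite{FMS}.

Several of our tools are borrowed.
Defining multiple products by pulling back along a diagonal follows McClure.
Our moving lemma is a version for tuples of the one in \cite[Section 4]{Yu}, where Bredon's induction over open sets is also used.
The principle that local data determine the $E_\infty$-structure on cochains appears in \cite{Ma02} and \cite{CC}, and the form we use is a variant of Dugger's description of homotopy invariant sheaves on manifolds \cite{Du}.
The counterexample is modeled on the divisible classes in the first homology of the Hawaiian earring \cite{EK}, and we detect it with an iterated integral in the sense of Chen \cite{Ch}.

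\section*{Conventions}

Throughout, $R$ is a principal ideal domain and tensor products are over $R$.
The letters $M$ and $N$ denote second countable smooth manifolds without boundary, and $m=\dim M$.
We use the terminology and signs of \cite{FMS}, except that we write fiber products by juxtaposition.
Numbered references to that paper are to its third arXiv version.

\section{The partial algebra of geometric cochains}

In this section we describe geometric cochains in a way that admits coefficients, and we assemble their fiber products into a partial commutative algebra.
We carry along a countable family of maps to which everything must be transverse, since this will provide naturality later.

\subsection{Essential parts}

A \textbf{precochain} is a proper co-oriented map $r_W\colon W\to M$ from a manifold with corners, graded by codimension.
It is \textbf{trivial} if it is isomorphic over $M$ to its opposite $-W$, and it has \textbf{small rank} if $Dr_W$ is nowhere injective.
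It is \textbf{degenerate} if it has small rank and $\bd W$ is a disjoint union of a trivial precochain and one of small rank.
The complex $C^*_\Gamma(M)$ consists of precochains modulo disjoint unions of trivial and degenerate ones.

We take the following facts from \cite[Sections 3.3--3.6, 4.3, and 5.1]{FMS}, assuming in each case the transversality needed to form the expressions.
\begin{enumerate}
\item Boundaries, pullbacks, exterior products, and fiber products of precochains are precochains, compatibly with isomorphisms, signs, and disjoint unions. The precochain $\bd^2W$ is trivial.
\item The fiber product is associative and graded commutative, with unit $M$. It and the exterior product satisfy the Leibniz rule, and $VW$ is the pullback of $V\times W$ along the diagonal.
\item Pullback is functorial and commutes with boundaries and with both products.
\item Pullbacks and products of a precochain of small rank have small rank.
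\item A proper homotopy $G\colon W\times[0,1]\to M$ starting at $r_W$ has an induced co-orientation, for which $\bd G=G_1\sqcup -W\sqcup -G'$. Here $G_1$ is the final map and $G'$ is the induced homotopy of $\bd W$.
\end{enumerate}

Choose one member of each pair $\pm W$ of isomorphism classes of connected nontrivial precochains.
Let $F^p(M)$ be the module of formal sums $x=\sum x_W[W]$ of those of degree $p$, with $x_W\in R$, such that the images of the $W$ with $x_W\neq0$ form a locally finite family.
The disjoint union of these $W$ is a precochain, which we call $\supp x$.
Every precochain has a class in $F^*(M)$, obtained by summing its nontrivial components with the rule $[-W]=-[W]$.
A trivial precochain has class zero, because its integral class equals its own negative.
The operations above preserve triviality, so they extend linearly to $F^*$ and satisfy the same identities there.
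In particular, $F^*(M)$ is a complex.

Let $e\colon F^*(M)\to F^*(M)$ be the projection that deletes the terms of small rank.
Following \cite[Section 4.4]{FMS}, we call $ex$ the \textbf{essential part} of $x$.

\begin{definition}
The complex of \textbf{geometric cochains with coefficients in $R$} is
\[
C^*(M)=F^*(M)/D^*(M),\qquad D^*(M)=\{x\mid ex=0\text{ and }e\bd x=0\}.
\]
\end{definition}

\begin{lemma}\label{L: embedding}
The map $(e,e\bd)$ embeds $C^p(M)$ in $F^p(M)\oplus F^{p+1}(M)$, so $C^p(M)$ and its submodules are flat.
If $R=\Z$, then $C^*(M)=C^*_\Gamma(M)$.
\end{lemma}

\begin{proof}
The first statement holds by definition, torsion-free $R$-modules being flat.
Let $R=\Z$, so that each element of $F^*(M)$ is the class of a precochain $W$.
We have $e[W]=0$ exactly when the components of $W$ that are neither trivial nor of small rank can be matched in opposite pairs.
This is the case exactly when $W$ is the union of a trivial precochain and a precochain $W'$ of small rank.
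Then $[\bd W']=\bd[W]$, and the same observation applied to $\bd W'$ shows that $W'$ is degenerate if and only if $e\bd[W]=0$.
\end{proof}

\begin{corollary}
The geometric chain groups $C_i^\Gamma(M)$ are free abelian.
\end{corollary}

\begin{proof}
Repeat the argument with compact oriented manifolds over $M$.
The formal sums are now finite, so $C_i^\Gamma(M)$ embeds in a free abelian group.
\end{proof}

We will often use the following observation without comment.
If a linear map $\Phi$ and the map $\bd\Phi\pm\Phi\bd$ both preserve $\ker e$, then $\Phi$ preserves $D^*$ and so passes to geometric cochains.
This applies to pullbacks and to multiplication by a fixed element, on the sums for which they are defined.

\subsection{Transverse families}

Let $r\colon V\to M$ be a smooth map from a manifold with corners and let $v\in V$.
The \textbf{conormal space} $N_v\subset T^*_{r(v)}M$ is the annihilator of the image of the tangent space of the stratum through $v$.
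A finite family of such maps $V_i\to M$ is \textbf{transverse} if, whenever points $v_j$ of some distinct members $V_j$ have a common image, the sum of the $N_{v_j}$ is direct.
Equivalently, the product of each subfamily is transverse, stratum by stratum, to the diagonal.
For two maps this is the usual notion.

Conormal spaces are unchanged by passing to the boundary.
In a transverse fiber product we have $N_{(v,w)}=N_v\oplus N_w$, and the conormal spaces of a transverse pullback $f^*V$ are the spaces $f^*N_v$.

\begin{definition}
A \textbf{test family} on $M$ is a countable set $\cT$ of smooth maps from manifolds with corners to $M$ that contains $\id_M$.
The maps need not be proper, and we omit the identity when listing them.
A tuple $(x_1,\dots,x_k)$ in $F^*(M)$ is \textbf{$\cT$-transverse} if the family $(\supp x_1,\dots,\supp x_k,T)$ is transverse for each $T\in\cT$.
We let
\[
A_\cT(M)_k\subset C^*(M)^{\otimes k}
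\]
be the span of the tensors $x_1\otimes\dots\otimes x_k$ of all $\cT$-transverse tuples.
We write $C^*_\cT(M)=A_\cT(M)_1$, and we drop $\cT$ from the notation when $\cT=\{\id_M\}$.
\end{definition}

The pairs $(M,\cT)$ form a category $\Test$, in which a morphism $(M,\cT)\to(N,\cS)$ is a smooth map $f$ with $f\circ\cT\subset\cS$.
Note that this forces $f\in\cS$.

Recall from \cite{KM,Wi} that a \textbf{partial commutative algebra} consists of a flat complex $A_1$, subcomplexes $A_k\subset A_1^{\otimes k}$ stable under $\Sigma_k$ with $A_0=R$, and $\Sigma_k$-invariant chain maps $\mu_k\colon A_k\to A_1$ with $\mu_1=\id$.
The inclusions $A_k\subset A_1^{\otimes k}$ must be quasi-isomorphisms, and $A_{k+l}\subset A_k\otimes A_l$.
Finally, if $k=k_1+\dots+k_j$, then $\mu_{k_1}\otimes\dots\otimes\mu_{k_j}$ must take $A_k$ into $A_j$, and its composite with $\mu_j$ must be $\mu_k$.
Morphisms are chain maps preserving the $A_k$ and the $\mu_k$.

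\begin{theorem}\label{T: partial}
The fiber product makes $A_\cT(M)$ a partial commutative algebra, and pullback makes it a functor on $\Test^\op$.
Each inclusion $A_\cT(M)_k\subset C^*(M)^{\otimes k}$ is a quasi-isomorphism.
\end{theorem}

\subsection{Achieving transversality}

The proof of Theorem~\ref{T: partial} rests on moving each tensor factor by its own homotopy.
Embed $M$ as a closed subset of some $\R^L$, let $\pi$ be the nearest point retraction of a tubular neighborhood, and let $B\subset\R^L$ be the open unit ball.
For a sufficiently small smooth function $\eta\colon M\to(0,1)$, the formula
\[
\Phi(y,s)=\pi(y+\eta(y)s)
\]
defines a map $M\times B\to M$ that is a submersion in $s$ for each $y$; see \cite[Theorem 2.17]{FMS}.
It moves points a distance at most $2$, so for each $s$ the homotopy $(y,t)\mapsto\Phi(y,ts)$ is proper.

For a precochain $W$, let $h_sW$ be the homotopy $(w,t)\mapsto\Phi(r_W(w),ts)$ with its induced co-orientation, and let $g_sW$ be its final map.
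These operations preserve small rank and satisfy
\[
\bd h_s+h_s\bd=g_s-1,
\]
so they act on $C^*(M)$.

\begin{lemma}\label{L: moving}
Let $x_1,\dots,x_k\in F^*(M)$.
For almost every $(s_1,\dots,s_k)\in B^k$ the following hold.
\begin{enumerate}
\item The tuple $(g_{s_1}x_1,\dots,g_{s_k}x_k)$ is $\cT$-transverse.
\item If $(x_1,\dots,x_k)$ is $\cT$-transverse, then for each $i$ so is
\[
(g_{s_1}x_1,\dots,g_{s_{i-1}}x_{i-1},h_{s_i}x_i,x_{i+1},\dots,x_k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may replace each $x_j$ by its support.
Adjoin some $T\in\cT$ to the tuple in question, pass to a subfamily, and choose a stratum of each member.
There are countably many such choices, so it suffices to treat one.

Call a chosen stratum \emph{moving} if it belongs to some $g_{s_j}x_j$, or if it belongs to $h_{s_i}x_i$ and lies over $(0,1)$ or over $1$.
The map on a moving stratum is a submersion in its own parameter $s_j$, and different moving strata have different parameters.
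The other strata do not depend on the parameters, and they form a transverse family.
Indeed, in the first case there is at most one of them, and in the second they are strata of distinct members of $(x_1,\dots,x_k,T)$.

It follows that the product of all the chosen strata with $B^k$ maps transversely to the diagonal.
Given a tangent vector to the power of $M$, we first obtain its nonmoving coordinates modulo a diagonal vector, and then correct the moving coordinates using the parameters.
The parametric transversality theorem now gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: partial}]
We write $C=C^*(M)$ and $A_k=A_\cT(M)_k$.
Boundaries and subfamilies of transverse families are transverse.
So $A_k$ is a $\Sigma_k$-stable subcomplex, and $A_{k+l}\subset A_k\otimes A_l$, where flatness lets us regard all these tensor products as submodules of $C^{\otimes(k+l)}$.

For $k\geq1$, the exterior product is a chain map $C^{\otimes k}\to C^*(M^k)$.
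It takes $A_k$ into $C^*_{\{\Delta\}}(M^k)$, where $\Delta$ is the diagonal, and on this subcomplex $\Delta^*$ is well defined.
Let $\mu_k$ be the composite.
It is a linear chain map, and on a transverse tuple it is the iterated fiber product $x_1\cdots x_k$.
Let $\mu_0(1)=[M]$.
Since conormal spaces add in fiber products, multiplying together the blocks of a $\cT$-transverse tuple gives a $\cT$-transverse tuple.
The identities for the $\mu_k$ can now be checked on such tuples, where they are the associativity, commutativity, and unit laws.

Let $f\colon(M,\cT)\to(N,\cS)$ be a morphism and let $(W_i)$ be $\cS$-transverse.
We claim that $(f^*W_i)$ is $\cT$-transverse.
Suppose $\sum f^*\xi_i+\zeta=0$ at some point, where $\xi_i$ is conormal to $W_i$ and $\zeta$ is conormal to $T\in\cT$.
Then $\sum\xi_i$ is conormal to $f\circ T\in\cS$.
So every $\xi_i$ vanishes, and hence so does $\zeta$.
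This proves the claim, and functoriality follows from that of pullbacks.

Finally, we show that $C^{\otimes k}/A_k$ is acyclic.
Let $x\in C^{\otimes k}$ with $\bd x\in A_k$.
Write $x$ as a finite sum of tensors, and write $\bd x$ as a finite sum of tensors of $\cT$-transverse tuples.
Choose $(s_1,\dots,s_k)$ satisfying Lemma~\ref{L: moving} for all the tuples that occur, and put
\[
g=g_{s_1}\otimes\dots\otimes g_{s_k},\qquad
h=\sum_i g_{s_1}\otimes\dots\otimes g_{s_{i-1}}\otimes h_{s_i}\otimes1\otimes\dots\otimes1.
\]
Then $x=gx-h\bd x-\bd hx$, and both $gx$ and $h\bd x$ lie in $A_k$.
So $A_k\subset C^{\otimes k}$ is a quasi-isomorphism.
By the case $k=1$ and flatness, $A_1^{\otimes k}\subset C^{\otimes k}$ is one as well, and therefore so is $A_k\subset A_1^{\otimes k}$.
\end{proof}

\section{Basic properties at the cochain level}

We next need the Poincar\'e lemma and the Mayer--Vietoris property.
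For integral cohomology groups these are proved in \cite[Section 5]{FMS}.
We use the same geometry, but we need the Mayer--Vietoris property as a statement about a square of complexes, and with coefficients in $R$.
Observe that restriction to an open set is defined on all cochains.

\begin{proposition}\label{P: local}
Geometric cochains have the following properties.
\begin{enumerate}
\item We have $C^*(pt)=R$, and $C^*(pt)\to C^*(U)$ is a quasi-isomorphism for each nonempty convex open $U\subset\R^n$.
\item If $M=U\cup V$ with $U$ and $V$ open, then $C^*(M)$ is the homotopy pullback of $C^*(U)\to C^*(U\cap V)\leftarrow C^*(V)$.
\item If $M$ is the disjoint union of open sets $M_i$, then $C^*(M)=\prod_iC^*(M_i)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (3) is immediate from the definition.

For (1), precochains of positive dimension over a point have small rank, and compact $1$-manifolds over a point are trivial.
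So $C^*(pt)=R$.
We may assume $0\in U$.
Let $i\colon pt\to U$ be the inclusion of $0$ and $c\colon U\to pt$ the constant map.
Choose a smooth $\theta\colon\R\to[0,1]$ with $\theta(0)=0$ and $\theta(1)=1$, let $f(u,t)=f_t(u)=\theta(t)u$, and let $\cT=\{i,f,f_0\}$.

The tautologically co-oriented slab $Z=U\times[0,1]\subset U\times\R$ has boundary $Z_0-Z_1$, where the slices $Z_t=U\times\{t\}$ are normally co-oriented in the positive direction.
Co-orient the projection $q\colon U\times\R\to U$ so that $q_*Z_t=[U]$.
For $\cT$-transverse $x$, put $k(x)=q_*((f^*x)Z)$, which is proper over $U$.
The Leibniz rule gives
\[
\bd k(x)-k(\bd x)=(-1)^{\deg x}(f_0^*x-f_1^*x)=(-1)^{\deg x}(c^*i^*x-x).
\]
As $C_\cT^*(U)\subset C^*(U)$ is a quasi-isomorphism, $c^*$ is onto in cohomology.
It is injective because it takes values in $C_\cT^*(U)$ and $i^*c^*=\id$.

For (2), the homotopy pullback is the complex $P$ with
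\[
P^n=C^n(U)\oplus C^n(V)\oplus C^{n-1}(U\cap V),\qquad d(a,b,c)=(\bd a,\bd b,a-b-\bd c),
\]
where we suppress restrictions.
We must show that $\rho(w)=(w,w,0)$ is a quasi-isomorphism $C^*(M)\to P$.
Choose a smooth $\phi\colon M\to(-1,1)$ with regular value $0$ such that $\{\phi\leq0\}\subset U$ and $\{\phi\geq0\}\subset V$.
Let $x$, $y$, and $z$ be the precochains $\{\phi\leq0\}$, $\{\phi\geq0\}$, and $\{\phi=0\}$, and let $\kappa$ be the creasing homotopy of $M$ along $\phi$.
By \cite[Section 4.5]{FMS},
\[
\bd x=-z,\qquad\bd y=z,\qquad\bd\kappa=1-x-y.
\]
Let $\cT=\{x,y,z,\kappa\}$, restrict it to each of our open sets, and let $P_\cT\subset P$ be the resulting subcomplex.
The inclusions $j\colon C^*_\cT(M)\to C^*(M)$ and $j'\colon P_\cT\to P$ are quasi-isomorphisms by Theorem~\ref{T: partial}.

The set $\{\phi\leq0\}$ is closed in $M$.
So for any open $O$, the product of $x$ with a transverse cochain on $O\cap U$ is proper over $O$, and we regard it as a cochain on $O$.
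The same applies to $y$ with $V$, and to $z$ with $U\cap V$.
We can therefore define $\Psi\colon P_\cT\to C^*(M)$ and $K,L\colon P_\cT\to P$ by
\begin{align*}
\Psi(a,b,c)&=xa+yb-zc,\\
K(a,b,c)&=(\kappa a,\kappa b,-\kappa c),\\
L(a,b,c)&=(yc,-xc,0).
\end{align*}
Let $u$ denote multiplication of each coordinate by $x+y$.
By the Leibniz rule, $\Psi$ is a chain map, $dK+Kd=j'-u$, and
\[
(dL+Ld)(a,b,c)=\bigl(y(a-b)+zc,\ -x(a-b)+zc,\ (x+y)c\bigr)=(u-\rho\Psi)(a,b,c).
\]
Thus $\rho\Psi$ is homotopic to $j'$, and $\rho$ is onto in cohomology.
On $C^*_\cT(M)$ we have $\Psi\rho(w)=(x+y)w$, and multiplication by $\kappa$ is a homotopy from this map to $j$.
So $\rho\colon C^*_\cT(M)\to P_\cT$ is injective in cohomology, and hence so is $\rho\colon C^*(M)\to P$.
\end{proof}

\section{The geometric product is the usual $E_\infty$ product}

In this section we compare geometric and singular cochains as $E_\infty$-algebras.
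We first recall how a partial algebra determines an everywhere defined one.
We then prove the comparison theorem and identify the comparison with the intersection map.

\subsection{Rectification}

Let $\Com$ be the unital commutative operad, so $\Com(k)=R$ for $k\geq0$.
Fix a cofibrant resolution $\varepsilon\colon\cE\to\Com$, built by attaching free cells in nonpositive degrees.
Each $\cE(k)$ is a complex of free $R[\Sigma_k]$-modules, and maps out of $\cE$ lift along operad maps that are surjective quasi-isomorphisms in each arity.
By an $E_\infty$-algebra we mean an $\cE$-algebra.

These algebras form a model category whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections; see \cite[Section 3.1]{BF} and \cite[Section 4]{BM}.
Let $\Alg$ be the associated $\infty$-category, and let $D(R)$ be the derived $\infty$-category of $R$.
The category $\Alg$ is complete, and the forgetful functor to $D(R)$ preserves limits and detects equivalences.
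The initial algebra is $\cE(0)\simeq R$.

Partial $\cE$-algebras are defined like partial commutative algebras, with structure maps $\cE(k)\otimes_{\Sigma_k}A_k\to A_1$.
A partial commutative algebra is one by means of $\varepsilon$.
Wilson \cite[Section 3]{Wi} constructs a functor $\Rect$ from partial $\cE$-algebras to $\cE$-algebras, with natural quasi-isomorphisms of partial $\cE$-algebras
\[
A\longleftarrow BA\longrightarrow\Rect A.
\]
Both $BA$ and $\Rect A$ are versions of the two-sided bar construction, totalized by direct sums.
If $A$ is everywhere defined, both are the usual bar resolution, so $\Rect A\to A$ is a quasi-isomorphism of $\cE$-algebras.
In all cases the underlying complex of $\Rect A$ is naturally equivalent to $A_1$, compatibly with units.

We write $N^*(X)$ for the normalized $R$-valued cochains of a simplicial or cubical set.
We give them any natural $\cE$-algebra structure whose unit is the constant cochain $1$.
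Such structures exist by acyclic models \cite{HS}; see \cite{BF,KMM} for explicit operations.
Let $S^*(M)=N^*(\Sing M)$.

\begin{theorem}\label{T: main}
Consider $\Rect A_\cT(M)$ and $S^*(M)$ as functors $\Test^\op\to\Alg$.
The space of natural transformations
\[
\Rect A_\cT(M)\longrightarrow S^*(M)
\]
is contractible, and every such transformation is an equivalence.
In particular, for every manifold $M$ the algebras $\Rect A(M)$ and $S^*(M)$ are joined by a zigzag of quasi-isomorphisms of $E_\infty$-algebras.
\end{theorem}

The proof has two ingredients.
One says that a functor with the properties of Proposition~\ref{P: local} is determined by its value on a point.
The other removes the test families.
In both, $\mathsf C$ stands for either $\Alg$ or $D(R)$, and we use Kan extensions and cofinality as in \cite[Chapter 4]{Lu}.

\subsection{Cochain theories on manifolds}

Let $\Man$ be the category of manifolds and smooth maps.
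We call $G\colon\Man^\op\to\mathsf C$ a \textbf{cochain theory} if
\begin{enumerate}
\item $G(pt)\to G(U)$ is an equivalence for each nonempty convex open $U\subset\R^n$,
\item $G$ takes the square formed by $U\cap V$, $U$, $V$, and $U\cup V$ to a pullback for all open subsets $U,V$ of a manifold, and
\item $G$ takes disjoint unions to products.
\end{enumerate}
These conditions can be checked on underlying complexes.

\begin{lemma}\label{L: recognition}
Let $G$ and $G'$ be cochain theories.
A transformation $G\to G'$ that is an equivalence on a point is an equivalence.
Furthermore, evaluation
\[
\Map(G,G')\longrightarrow\Map_{\mathsf C}(G(pt),G'(pt))
\]
is an equivalence of spaces.
\end{lemma}

\begin{proof}
Suppose a property of open subsets of $M$ holds for those diffeomorphic to convex open sets, passes from $U$, $V$, and $U\cap V$ to $U\cup V$, and is preserved by disjoint unions.
Then it holds for $M$, by \cite[Lemma V.9.5]{Br}.
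This gives the first statement.

Let $\delta\colon\Delta\to\Man$ take $[n]$ to the affine space $\{t\in\R^{n+1}\mid\sum t_i=1\}$, and let $\Sing_{\mathrm{aff}}M$ be the simplicial set of smooth maps $\delta[n]\to M$.
Restriction to the standard simplex is a natural weak equivalence $\Sing_{\mathrm{aff}}M\to\Sing M$, by \cite[Theorem 1.1]{Ki} and smooth approximation.
By condition (1), the restriction $\delta^*G'$ is the constant diagram with value $G'(pt)$.
Its right Kan extension is therefore the cotensor
\[
(\delta_*\delta^*G')(M)\simeq G'(pt)^{\Sing_{\mathrm{aff}}M}\simeq G'(pt)^{\Sing M}.
\]
This is a cochain theory, since $\Sing$ takes the squares in (2) to homotopy pushouts and preserves disjoint unions.
The unit $G'\to\delta_*\delta^*G'$ is an equivalence on a point, and so is an equivalence.
Hence $\Map(G,G')\simeq\Map(\delta^*G,\delta^*G')$.
Both diagrams on the right are constant and $\Delta$ is weakly contractible, which gives the second statement.
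\end{proof}

Let $p\colon\Test\to\Man$ forget the test family.
We write $p^*$ for restriction of contravariant functors along $p$, and $p_*$ for right Kan extension.

\begin{lemma}\label{L: descend}
For $G\colon\Test^\op\to\mathsf C$ we have
\[
(p_*G)(M)\simeq\lim_\cT G(M,\cT),
\]
the limit being over the test families on $M$.
The functor $p^*$ is fully faithful.
If $G$ takes inclusions of test families to equivalences, then $p^*p_*G\to G$ is an equivalence.
\end{lemma}

\begin{proof}
The value $(p_*G)(M)$ is a limit indexed by pairs $(N,\cS)$ equipped with a smooth map $f\colon N\to M$.
The inclusion of the poset of test families on $M$ into this category has the left adjoint $(N,\cS,f)\mapsto(f\circ\cS)\cup\{\id_M\}$, so it is cofinal.
This proves the formula.
The poset is directed and hence weakly contractible, so a diagram of equivalences on it has its common value as limit.
This shows that the unit of the adjunction is an equivalence, and that the counit is one on the functors described.
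\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: main}]
Let $\mathbf A=p_*\Rect A$.
By Theorem~\ref{T: partial} and Lemma~\ref{L: descend}, we have $p^*\mathbf A\simeq\Rect A$.
Submersions impose no condition when they are added to a test family.
So on the diagrams that occur in the definition of a cochain theory, the underlying complexes of $\mathbf A$ are the complexes $C^*$ with their usual pullback maps.
By Proposition~\ref{P: local}, $\mathbf A$ is a cochain theory, and of course $S^*$ is one too.
The two lemmas now give
\[
\Map(\Rect A,p^*S^*)\simeq\Map(\mathbf A,S^*)\simeq\Map_\Alg(\mathbf A(pt),S^*(pt)).
\]
The unit maps $\cE(0)\to\mathbf A(pt)$ and $\cE(0)\to S^*(pt)$ are equivalences, so both algebras are initial.
Thus the last space is contractible and consists of equivalences.
The first statement of Lemma~\ref{L: recognition} completes the proof.
\end{proof}

\subsection{The intersection map}

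If a precochain $W$ of degree $n$ is transverse to a smooth singular $n$-simplex or $n$-cube $\sigma$, then there is a signed intersection number $I(W,\sigma)$.
For $x=\sum x_W[W]$, put
\[
\cI(x)(\sigma)=\sum x_WI(W,\sigma),
\]
which is a finite sum.
By \cite[Sections 3.7 and 6.6]{FMS}, intersection numbers vanish on trivial precochains and on those of small rank, and they satisfy
\[
I(\bd W,\sigma)=I(W,\bd\sigma),\qquad I(f^*W,\sigma)=I(W,f\circ\sigma).
\]
We follow the convention of that paper that the coboundary in $N^*$ is dual to the boundary, with no sign.

\begin{theorem}\label{T: intersection}
Let $X$ be a smooth cubulation or an ordered smooth triangulation of $M$, and let $\cT$ consist of its characteristic maps.
Then $\cI\colon C^*_\cT(M)\to N^*(X)$ is, in $D(R)$, the underlying map of an equivalence of $E_\infty$-algebras
\[
\Rect A_\cT(M)\longrightarrow N^*(X).
\]
\end{theorem}

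\begin{proof}
We treat cubes, the argument for simplices being the same.
Let $S^*_\square(M)$ be the normalized cochains of the cubical set of smooth singular cubes.
This complex is naturally quasi-isomorphic to $S^*(M)$ \cite[Sections 5.3 and 5.4]{FMS}, so it is a cochain theory.
As in the preceding proof, there is an equivalence $\Theta\colon\mathbf A\to S^*_\square$ of functors to $\Alg$.

For an arbitrary test family $\cS$ on a manifold $N$, let $X_\cS$ be the cubical set generated by the singular cubes that belong to $\cS$.
Then $K(N,\cS)=N^*(X_\cS)$ is a functor on $\Test^\op$.
Every smooth cube lies in some $X_\cS$, and $N^*$ takes directed unions to homotopy limits.
So restriction of cochains induces $S^*_\square\simeq p_*K$, by Lemma~\ref{L: descend}.

A precochain of degree $n$ that is transverse to an $(n-1)$-cube misses it, and so misses its degeneracies.
The intersection map is therefore a natural chain map $C^*_\cS(N)\to K(N,\cS)$.
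Its adjoint is a transformation $\mathbf A\to S^*_\square$ of functors to $D(R)$, and on a point it takes $1$ to $1$.
The same is true of $\Theta$.
As $\Map_{D(R)}(R,R)$ is the discrete set $R$, Lemma~\ref{L: recognition} shows that the two transformations are homotopic.
Hence $\cI$ underlies the map of algebras
\[
\Rect A_\cT(M)\simeq\mathbf A(M)\xrightarrow{\ \Theta\ }S^*_\square(M)\longrightarrow N^*(X_\cT).
\]
Here $N^*(X_\cT)=N^*(X)$, and the last arrow is a quasi-isomorphism by \cite[Theorem 6.4]{FMS}.
\end{proof}

\begin{corollary}
Let $R=\Z$, and let $M$ and $N$ be connected nilpotent manifolds of finite type.
Then $M$ and $N$ are homotopy equivalent if and only if $A(M)$ and $A(N)$ are joined by a zigzag of quasi-isomorphisms of partial commutative algebras.
\end{corollary}

\begin{proof}
A smooth homotopy equivalence $f\colon M\to N$ gives the zigzag
\[
A(N)\longleftarrow A_{\{f\}}(N)\longrightarrow A(M),
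\]
whose arrows are quasi-isomorphisms by Theorems~\ref{T: partial} and~\ref{T: main}.
Conversely, a zigzag gives an equivalence $S^*(M)\simeq S^*(N)$ by Theorem~\ref{T: main}.
Nilpotent spaces of finite type with equivalent integral $E_\infty$ cochain algebras are weakly equivalent, by the main theorem of \cite{Ma06}.
\end{proof}

\section{Extending the product to all cochains}

Rectification replaces $C^*(M)$ by a much larger complex.
In this section we ask whether the products can instead be extended on $C^*(M)$ itself, without changing their values on transverse tuples.

\subsection{Field coefficients}

\begin{theorem}\label{T: fields}
Let $R$ be a field.
Then $C^*(M)$ has an $\cE$-algebra structure in which each $\theta\in\cE(k)$ acts on $A(M)_k$ as $\varepsilon(\theta)\mu_k$.
Every such structure is equivalent to $S^*(M)$.
\end{theorem}

In other words, on transverse tuples the product is the fiber product and all the higher homotopies vanish.

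\begin{proof}
Write $C=C^*(M)$ and $A_k=A(M)_k$, and consider the complex of all extensions of multiples of the product:
\[
\cO(k)=\{(f,c)\in\Hom(C^{\otimes k},C)\times\Com(k)\mid f|_{A_k}=c\mu_k\}.
\]
Let $(f,c)\in\cO(k)$ and $(g,d)\in\cO(l)$.
On $A_{k+l-1}$, applying $g$ to a block of consecutive factors is the same as applying $d\mu_l$ to it.
The result lies in $A_k$, and applying $f$ to it gives $cd\mu_{k+l-1}$.
So $\cO$ is a suboperad of the product of $\Com$ with the endomorphism operad of $C$.

The projection $\cO(k)\to\Com(k)$ is onto, because linear maps extend over a field.
Its kernel is $\Hom(C^{\otimes k}/A_k,C)$.
This is acyclic, because $C^{\otimes k}/A_k$ is acyclic by Theorem~\ref{T: partial} and hence contractible.
So $\varepsilon$ lifts to an operad map $\cE\to\cO$, which is the required structure.

For any such structure, the identity of $C$ is a quasi-isomorphism of partial $\cE$-algebras $A(M)\to C$.
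We obtain quasi-isomorphisms $\Rect A(M)\to\Rect C\to C$, and Theorem~\ref{T: main} applies.
\end{proof}

\subsection{Integer coefficients}

For the rest of the paper $R=\Z$, so that $C^*(M)=C^*_\Gamma(M)$.

\begin{theorem}\label{T: no extension}
Let $M$ be a nonempty manifold of dimension $m\geq3$.
There is a co-oriented embedded disk $Z$ of codimension one such that the homomorphism
\[
C^{m-3}_{\{Z\}}(M)\longrightarrow C^{m-2}(M),\qquad x\mapsto xZ,
\]
does not extend to $C^{m-3}(M)$.
Consequently, no bilinear product on $C^*_\Gamma(M)$ agrees with the fiber product on all transverse pairs.
\end{theorem}

The idea is to construct a cochain that is congruent to a transverse cochain modulo every power of $2$.
This forces the value of any extension on it.
The forced value would be a surface of small rank bounded by a certain curve, and we will show that there is no such surface.

We work in a chart $\R^{m-1}\times\R\subset M$ with coordinates $(y,t)$, and let $Z=\{|y|\leq2,\ t=0\}$.
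Our maps take values in $\R^3=\R^2\times\R\subset\R^{m-1}\times\R$, and we refer to $\{y=0\}$ as the \textbf{axis}.
The orientation of the chart turns compact oriented manifolds over it into precochains.
It identifies the two kinds of boundary up to a sign depending only on the dimension, and we absorb such signs into our choices of co-orientation.

Let $\alpha,\beta\colon[0,1]\to\R^2$ be smooth loops, equal to $0$ near the endpoints, that run once around the boundaries of the squares $[0,1]^2$ and $[-1,0]^2$ respectively.
Let $w$ be the commutator loop $\alpha\beta\bar\alpha\bar\beta$, with each letter taking a quarter of $[0,1]$, and extend $w$ by zero to $\R$.
Let $\lambda\colon\R\to[0,1]$ be smooth with compact support in $(-1,1)$ and with $\lambda(0)=1$.
Put
\[
\epsilon_k=\exp(-k^3),\qquad\delta_k=\exp(-k^2).
\]
Let $J$ range over the gaps of the middle-thirds Cantor set, and let $x\mapsto x_J$ be the increasing affine map taking $J$ onto $(0,1)$.
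For $n\geq1$, say that a gap of length $3^{-j}$ has \textbf{level} $k=n+j-1$, and define $b_n\colon[0,1]\times[-1,1]\to\R^3$ by
\[
b_n(x,t)=\Bigl(\sum_J\epsilon_k\lambda(t/\delta_k)w(x_J),\ t\Bigr).
\]
The summands have disjoint supports and their $C^r$ norms are $O(\epsilon_k3^{kr}\delta_k^{-r})$, which tends to zero for each $r$.
So $b_n$ is smooth.
It is transverse to $Z$ and misses $\bd Z$, and $z_n=b_nZ$ is the curve $x\mapsto b_n(x,0)$.

\begin{lemma}\label{L: doubling}
There are precochains $a_n$ of dimension $3$ and small rank, transverse to $Z$ and missing $\bd Z$, with $e\bd a_n=e(b_n-2b_{n+1})$.
\end{lemma}

\begin{proof}
Cut $[0,1]$ into its two outer thirds and the four quarters of its middle third.
Let $\Pi$ be a convex polygon with bottom edge $[0,1]$, two vertical edges, and one upper edge over each of these six intervals.
Let $a_n$ be the composite of $b_n$ with the projection $\Pi\times[-1,1]\to[0,1]\times[-1,1]$.
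It has small rank, and it is transverse to $Z$ because its last coordinate is $t$.

The bottom edge contributes $b_n$ to the boundary.
The two outer upper edges each contribute $-b_{n+1}$, and the four others cancel in pairs because $w$ is a commutator.
The remaining faces map into the axis and so have small rank.
\end{proof}

We next show that each $b_n$ bounds a precochain of small rank, though not one that is transverse to $Z$.
The reason is that a commutator becomes null-homotopic after one suspension.
Let $Q=[0,1]\times[-2,2]$, and define maps $Q\to\R^3$ by
\[
G(x,t)=(\lambda(t)w(x),t),\qquad G_0(x,t)=(0,t).
\]

\begin{lemma}\label{L: model}
There is a smooth homotopy $H\colon Q\times[0,1]\to\R^3$ from $G$ to $G_0$ that equals $G_0$ near $\bd Q\times[0,1]$ and whose image has measure zero.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the union of the images of $\alpha$ and $\beta$, and put
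\[
Y_0=(\{0\}\times[-2,2])\cup([-1,1]^2\times\{1\leq|t|\leq2\}),\qquad Y=Y_0\cup(\Gamma\times[-2,2]).
\]
Both are subcomplexes of the unit cubical lattice.
The space $Y_0$ is contractible and $Y$ is obtained from it by attaching two $2$-cells, so $\pi_2(Y,Y_0)\cong H_2(Y,Y_0)\cong H_1(\Gamma)$.
The map $g=w\times\id\colon Q\to Y$ takes a collar $O$ of $\bd Q$ into $Y_0$, and it represents $[w]=0$.
So there is a continuous homotopy in $Y$, stationary on $O$, from $g$ to a map into $Y_0$.

To smooth it, choose a smooth nondecreasing $\theta\colon\R\to\R$ that equals $i$ on $[i-\frac14,i+\frac14]$ for each integer $i$, and let $\Theta=\theta\times\theta\times\theta$.
This map takes the $\frac14$-neighborhood of each lattice cube into that cube.
Approximate our homotopy within $\frac14$ by a smooth homotopy in $\R^3$ that still starts at $g$, and compose it with $\Theta$.
Precede the result by the straight-line homotopy from $g$ to $\Theta g$.
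After reparametrizing time, we have a smooth homotopy in $Y$ from $g$ to a map into $Y_0$, during which $O$ stays in $Y_0$.

Now compose with $(y,t)\mapsto(\lambda(t)y,t)$.
This takes $g$ to $G$, takes $Y_0$ into the axis, and takes $Y$ to a set of measure zero.
Continuing by a straight-line homotopy in the axis, we obtain a smooth homotopy $H'$ from $G$ to $G_0$ during which $O$ stays in the axis.
Let $\chi\colon Q\to[0,1]$ be smooth, equal to $1$ off $O$ and to $0$ near $\bd Q$.
Since $G=G_0$ on $O$, the homotopy $H=\chi H'+(1-\chi)G_0$ has the required properties.
\end{proof}

\begin{lemma}\label{L: filling}
There are precochains $x_n$ of dimension $3$ and small rank with $e\bd x_n=eb_n$.
\end{lemma}

\begin{proof}
Let $\phi(t)=\operatorname{sgn}(t)\exp(1-1/|t|)$, a smooth self-map of $[-1,1]$ that is flat at $0$ and fixes the endpoints.
For $r\geq1$ and $t\neq0$, we have
\[
|\phi^{(r)}(t)|\leq C_r|\phi(t)|\,|t|^{-2r}=C_r|\phi(t)|\bigl(1+\log(1/|\phi(t)|)\bigr)^{2r}.
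\]
So on the set where $|\phi|\leq2\delta_k$, the $r$th derivative of $\phi/\delta_k$ is $O(k^{4r})$.

Extend $P=H-G_0$ by zero to $\R^2\times[0,1]$, and let $S_k$ be the diagonal matrix with entries $\epsilon_k,\epsilon_k,\delta_k$.
Consider the two maps of $[0,1]\times[-1,1]\times[0,1]$ given by
\begin{align*}
(x,t,u)&\mapsto b_n\bigl(x,(1-u)t+u\phi(t)\bigr),\\
(x,t,u)&\mapsto(0,\phi(t))+\sum_JS_kP\bigl(x_J,\phi(t)/\delta_k,u\bigr).
\end{align*}
The first is smooth and has small rank, since it factors through a square.
In the second, the summands have disjoint supports.
By the chain rule and the estimate above, their $C^r$ norms are $O(\delta_k3^{kr}k^{4r})$, which tends to zero for each $r$.
So the second map is smooth too.
Its image lies in the union of the axis and the images of the maps $S_kH$, which has measure zero in $\R^3$.
It therefore has small rank.

The face $u=0$ of the first map is $b_n$.
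Its face $u=1$ is the face $u=0$ of the second map, and these two faces cancel.
All the other faces map into the axis.
So we may take $x_n$ to be the disjoint union of the two maps.
\end{proof}

\begin{lemma}\label{L: no filling}
There is no precochain $s$ of dimension $2$ and small rank with $e\bd s=ez_1$.
\end{lemma}

\begin{proof}
Suppose there is one.
Choose a closed ball $K$ in the chart that contains the unit ball in its interior and whose boundary is transverse to $s$.
After replacing $s$ by $sK$, we have a compact oriented surface with corners such that $[\bd s]-[z_1]$ is a finite combination of constant curves and curves in $\bd K$.
Every $2$-form pulls back to zero on $s$.

The curve $z_1$ runs around the loop $\epsilon_kw$ on each of the $2^{k-1}$ gaps of level $k$.
Choose $1$-forms $\omega_k$ and $\eta_k$ supported in the unit ball, with
\[
\int_{\epsilon_k\alpha}\omega_k=\int_{\epsilon_k\beta}\eta_k=1,
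\]
such that the support of each form meets none of the loops $\epsilon_l\alpha$ and $\epsilon_l\beta$ other than its own.
Let $\gamma$ range over the finitely many curves consisting of $z_1$ and the components of $\bd s$.
Let $\Lambda\subset\R^{\mathbb N}$ be the finite-dimensional space spanned by their period sequences $(\int_\gamma\eta_l)_l$.

Since $H^1(s;\R)$ is finite dimensional, there is an infinite-dimensional space of finitely supported sequences $(c_k)$ for which $\omega=\sum c_k\omega_k$ is exact on $s$.
Fix such a sequence.
The form $\omega$ has a primitive $f_\gamma$ on each $\gamma$, and we put
\[
\iota(\gamma)=\Bigl(\int_\gamma f_\gamma\,\eta_l\Bigr)_l\in\R^{\mathbb N}/\Lambda.
\]
This does not depend on the primitive.
So it is invariant under isomorphisms over $M$ and changes sign with the orientation, and in particular it vanishes on trivial curves.
It also vanishes on constant curves and on curves in $\bd K$.
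Therefore $\iota(z_1)$ is, up to sign, the sum of the $\iota(\gamma)$ over the components of $\bd s$.
If $f$ is a primitive of $\omega$ on $s$, then Stokes' theorem gives
\[
\int_{\bd s}f\eta_l=\int_s(\omega\wedge\eta_l+f\,d\eta_l)=0.
\]
Hence $\iota(z_1)=0$.

On the other hand, consider the primitive of $\omega$ on $z_1$ that vanishes at $x=0$.
On each gap of level $l$, it equals $c_l$ along the letter $\beta$ and $0$ along the letter $\bar\beta$.
So $\iota(z_1)$ is represented, up to sign, by $(2^{l-1}c_l)_l$.
These sequences form an infinite-dimensional space, and they cannot all lie in $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: no extension}]
By Lemmas~\ref{L: embedding}, \ref{L: doubling}, and~\ref{L: filling}, we have
\[
x_n-2x_{n+1}=a_n\quad\text{in }C^{m-3}(M).
\]
Suppose that multiplication by $Z$ extends, and let $y_n$ be the value of the extension on $x_n$.
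Then $y_n-2y_{n+1}=a_nZ$.
The precochain $a_nZ$ has small rank, and $e\bd(a_nZ)=e(z_n-2z_{n+1})$ by the Leibniz rule.
Applying $e$ and $e\bd$, we find that
\[
ey_n=2ey_{n+1},\qquad e\bd y_n-ez_n=2(e\bd y_{n+1}-ez_{n+1}).
\]
An element of $F^*(M)$ that is divisible by every power of $2$ is zero, since its coefficients are integers.
So $ey_1=0$ and $e\bd y_1=ez_1$.
This contradicts Lemma~\ref{L: no filling}.
\end{proof}

\begin{remark}
The proof uses neither the Leibniz rule nor associativity for the supposed extension.
It therefore excludes every dg, $A_\infty$, or $E_\infty$ structure on $C^*_\Gamma(M)$ whose product restricts to the fiber product.
The obstruction comes from the flat behavior of the maps $b_n$ and from the quotient by degenerate cochains.
It does not affect the equivalence of Theorem~\ref{T: main}, which uses only transverse tuples.
\end{remark}

\end{document}
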